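\documentclass{article}
\usepackage{amsmath,amssymb}

\newenvironment{proof}{\par\noindent{\bf Proof:}\ }{\hfill$\diamond$\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\cost}{\mathop{\rm cost}\nolimits}
\newcommand{\size}{\mathop{\rm size}\nolimits}
\newcommand{\hold}{\mathop{\rm hold}\nolimits}
\newcommand{\E}{\mathop{\rm E}\nolimits}
\newcommand{\SL}{\mbox{\sc Sublet}}
\newcommand{\OPT}{\mbox{\sc Opt}}
\newcommand{\tab}{\hspace{0.2in}}

\newcommand{\upperthm}{For all sufficiently large $k$ and all $s\le k$,
  \[R(k,s)\;\le\;\ln k+O\big(\sqrt{\ln k}\,\ln^3(s\ln k)\big).\]}
\newcommand{\lowerthm}{For all sufficiently large $k$ and all $s$ with $4\le s\le k$,
  \[R(k,s)\;\ge\;\ln k+\Omega\big(\sqrt{\ln k\,\ln s}\big).\]
  This holds even if every file has cost $1$.}

\begin{document}

\title{\Large Randomized On-Line File Caching: The Price of Size}
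\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  In file caching, every file has a {\em size} and a {\em retrieval cost},
  and an on-line algorithm must decide which files to keep in a cache of
  size $k$. The optimal deterministic competitive ratio is $k$, the same as
  for paging, where all sizes and costs are 1. The optimal randomized ratio
  for paging is $\ln k+O(1)$. For file caching it has been known only to
  within a constant factor.

  We give a randomized algorithm that is
  $\ln k+O(\sqrt{\ln k}\,\ln^3(s\ln k))$-competitive when sizes and costs
  lie between 1 and $s$. This is $(1+o(1))\ln k$, and hence asymptotically
  optimal, whenever $\ln s=o(\ln^{1/6}k)$.

  We also show that the square-root term is real: for $4\le s\le k$, {\em every}
  randomized algorithm has ratio at least $\ln k+\Omega(\sqrt{\ln k\ln s})$,
  even with unit costs. With unrestricted sizes the leading constant is
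  therefore greater than 1. So, although sizes cost deterministic algorithms
  nothing, they make randomized caching strictly harder than paging.
\end{abstract}

\section{Background and Statement of Results}

An instance of {\em file caching} consists of a cache size $k$ and a sequence
of requests to files. Each file has an integer size and a retrieval cost.
A requested file that is absent from the cache must be retrieved at that
cost, and enough other files must be evicted for the contents to fit.

A randomized on-line algorithm is {\em $c$-competitive} if, on every fixed
sequence, its expected cost is at most $c$ times the optimal off-line cost
\OPT, plus a constant that does not depend on the sequence. Let $R(k,s)$ be
the infimum of the achievable $c$ when sizes lie in $\{1,\ldots,s\}$ and costs
lie in $[1,s]$.

\paragraph{Deterministic algorithms.}
For {\em paging} (unit sizes and costs), Sleator and Tarjan \cite{ST} proved
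that the optimal ratio is $k$. Chrobak et al.\ \cite{CKPV} obtained the same
ratio with arbitrary costs. Young \cite{Young} and, independently, Cao and
Irani \cite{CI} obtained it with arbitrary costs and sizes, using the
{\sc Landlord} algorithm. For deterministic algorithms, then, file caching
is exactly as hard as paging.

\paragraph{Randomized algorithms, uniform sizes.}
The optimal randomized ratio for paging is the harmonic number
$H_k=\ln k+O(1)$. The lower bound is due to Fiat et al.\ \cite{FKLMSY} and the
upper bound to McGeoch and Sleator \cite{MS}. For arbitrary costs, Bansal,
Buchbinder and Naor \cite{BBN1} gave an $O(\log k)$-competitive algorithm.

\paragraph{Randomized algorithms, arbitrary sizes.}
Irani \cite{Irani} gave $O(\log^2k)$-competitive algorithms for the
{\em fault model} (unit costs) and the {\em bit model} (cost equals size).
Bansal, Buchbinder and Naor \cite{BBN2} improved both to $O(\log k)$, and
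obtained $O(\log^2k)$ in general. Adamaszek, Czumaj, Englert and R\"acke
\cite{ACER} then gave an $O(\log k)$-competitive algorithm for arbitrary sizes
and costs. The algorithms of \cite{BBN2,ACER} round a fractional solution and
lose a constant factor in doing so. To our knowledge, the best lower bound
has remained $H_k$. This leaves the randomized counterpart of the question
that {\sc Landlord} settled: is file caching any harder than paging?

\begin{figure}[t]
  \begin{center}
  \framebox{\parbox{0.95\textwidth}{
      \vspace{1ex}
      \underline{Algorithm \SL}

      \vspace{1ex}
      Give each new item $i$ the weight $u_i=\delta$ and a uniform threshold
      $\theta_i\in(0,1]$.

      At each request:

      1. {\bf while} $Q<(1+2/n)(D'-N)$:

      \tab\tab raise each unexpired $u_i$ continuously, at rate
      $u_i\size(i)/\cost(i)$.

      2. {\bf for} each class $c$, {\bf while} $M_c<1$ and $c$ has a young item:

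      \tab\tab raise the weight $u_i$ of each young item of $c$ at rate $u_i$.

      3. Buy each item with $q_i\ge\theta_i$.
      {\bf if} (\ref{safe}) fails {\bf then} buy all alive items.

      4. {\bf if} the items bought so far in step 3 leave a deficit {\bf then}

      \tab\tab update the learners and the chain of plans;

      \tab\tab buy the pool items and samples that the chain calls for.
      \vspace{1ex}
  }}
  \end{center}
  \caption{The algorithm \SL. Buying an item means evicting a file until its
    next request. Steps 1--3 (Section~\ref{rent}) free all but
    ${\rm poly}(s\ln k)$ of the space needed. Step 4 (Section~\ref{plans})
    frees the rest.}
  \label{alg}
\end{figure}

\paragraph{This paper: the optimal leading constant.}
Our first result comes from a new algorithm, \SL\ (Figure~\ref{alg}).
\begin{theorem}\label{upper}\upperthm\end{theorem}
\begin{corollary}
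  If $\ln s=o(\ln^{1/6}k)$, then $R(k,s)=(1+o(1))\ln k$. For such sizes, this
  is also the optimal ratio in the fault model and in the bit model.
\end{corollary}

\paragraph{This paper: sizes make caching harder.}
The second result shows that the error term cannot be removed.
\begin{theorem}\label{lower}\lowerthm\end{theorem}
Together the theorems determine the exponent of the second-order term.
\begin{corollary}
  If $s\ge4$ and $\ln s=(\ln k)^{o(1)}$, then
  $R(k,s)=\ln k+(\ln k)^{1/2+o(1)}$.
\end{corollary}
Taking $s=k$ separates file caching from paging in the leading term.
\begin{corollary}
  There is a constant $c>0$ such that, for all large $k$, no randomized on-line
  algorithm for file caching is $(1+c)\ln k$-competitive, even in the fault
  model.
\end{corollary}
We do not determine the leading constant in the unrestricted case. In
particular, Theorem~\ref{upper} does not improve on \cite{ACER} when sizes or
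costs vary by a factor polynomial in $k$. Also, \SL\ is explicit but not
efficient.

\paragraph{Comment: methods and their sources.}
An algorithm has two things to discover: which {\em combination of sizes} to
leave out of the cache, and which {\em files} of those sizes. The second task
accounts for the term $\ln k$. The first behaves like prediction with expert
advice, and its regret accounts for the square root.

Step 1 of \SL\ is {\sc Landlord}'s rent, with the exponentially growing weights
of \cite{BBN1,BBN2}. Step 4 uses random marking \cite{FKLMSY}, experts with
switching costs \cite{BB}, weight sharing \cite{HW}, the hierarchical
combination of algorithms \cite{BBBT}, and a dyadic decomposition in the
style of \cite{BS}. A support bound for integer programs \cite{ES,ADEOW} keeps
the number of experts small.

The lower bound adapts the random-walk argument for learning thresholds
\cite{BPS} to the paging adversary of \cite{FKLMSY}. Bubeck, Coester and Rabani
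\cite{BCR} used random-walk deviations in a related way for the $k$-server
problem.

\section{Analysis of \SL: Charging Rent.}\label{rent}

This section and the next prove the following.

\medskip\noindent{\bf Theorem~\ref{upper}}\ {\em\upperthm}

Let $n=s\lceil\ln k\rceil$ and $\eta=\ln^3n/\sqrt{\ln k}$. If $\eta>1$, the
theorem follows from the $O(\log k)$ bound of \cite{ACER}. So assume
$\eta\le1$. Since $k$ is large, $n$ is large, and any fixed power of $n$ is
less than $k$. Note also that $1/n\le\eta$.

Multiply all costs by $\lceil\ln k\rceil$ and round them up. This changes the
competitive ratio by a factor of at most $1+1/\ln k$. Now all sizes and costs
are integers in $[1,n]$. Put
\[N=n^7,\qquad \nu=n^{-12},\qquad \delta=\nu/k.\]

\paragraph{Items.}
Each request creates an {\em item}, with the size and cost of the requested
file. The item is {\em alive} at all later times that precede the next request
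to that file. Let $V_t$ be the set of items alive at time $t$, and let $g_t$ be
the file requested then. The {\em demand} is
\[D_t=\size(V_t)+\size(g_t)-k.\]
Thus $D_t\le\size(V_t)\le k+D_t$.

It suffices to {\em own}, at each time $t$, alive items of total size at least
$D_t$. Buying an item $i$ costs $\cost(i)$, and giving it up is free. Indeed,
if we evict an item's file when we first buy the item, the cache never
overflows. The retrieval cost is then at most what we paid plus the cost of the
first request to each file, and the latter is at most \OPT.

Let $A$ be the set of items during whose lives the optimal algorithm evicts
the corresponding file. Then $\cost(A)\le\OPT$, and $\size(A\cap V_t)\ge D_t$
for all $t$.

\paragraph{Weights.}
Each item has a weight $u_i$, which starts at $\delta$ and grows in steps 1
and 2 of Figure~\ref{alg}. An alive item is {\em young} if $u_i<\nu$,
{\em old} if $\nu\le u_i<1$, and {\em expired} if $u_i=1$. Let $U$ be the set
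of young and old items. Let $D'$ be the demand minus the total size of the
expired items, so that
\[\size(U)\le k+D'\qquad\mbox{and}\qquad \size(A\cap U)\ge D'.\]
A {\em class} consists of the items with a given size and a given cost. There
are at most $n^2$ classes. Let $b_i$ be the total increase of $u_i$ in step 1,
and define
\[Q=\sum_{i\in U}\size(i)\,b_i,\qquad v_i=\min\{u_i,\nu\}-\delta,\qquad
  M_c=\sum_{i\in U\cap c}v_i .\]
Step 1 terminates, because $D'\le0$ once every item has expired. Steps 1 and
2 are deterministic.

Step 2 raises only young items, so $u_i-b_i\le\nu$. When it last acted on
class $c$ we had $M_c\le1$, so its increments to the items of $U\cap c$ total
at most 1. Hence
\begin{equation}\label{excess}
  \sum_{i\in U}\size(i)\,u_i\;\le\;Q+n^3+\delta(k+D').
\end{equation}
All young items of a class grow at the same exponential rate. Let $\gamma_c(t)$
be the integral of this rate through the end of time $t$, over both steps.
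Write $c(i)$ for the class of $i$.

The first lemma shows that a single budget of about $\ln k$ per unit of
$\cost(A)$ pays for two things at once. The first sum will pay for step 3, and
the second for step 4.

\begin{lemma}\label{budget}
  Suppose some items $i\in A$ are given times $t_i\le t_i'$, at the ends of
  which $i$ is young. Suppose that, for each $t$, the items with
  $t_i<t\le t_i'$ have total size at most $N+2n^5$. Put
  $\gamma_i=\gamma_{c(i)}(t_i')-\gamma_{c(i)}(t_i)$ for these items and
  $\gamma_i=0$ for the others. Then
  \[\sum_i\cost(i)\,b_i+\sum_{i\in A}\cost(i)\,\gamma_i
    \;\le\;(1+3/n)\ln(1/\delta)\cost(A).\]
\end{lemma}
\begin{proof}
  Use the potential $\Phi=\sum_{i\in A}\cost(i)\ln(u_i/\delta)$, which starts
  at 0 and never exceeds $\ln(1/\delta)\cost(A)$.
  \begin{itemize}
  \item {\bf In step 2,} only the second sum grows, and it grows no faster than
    $\Phi$.
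  \item {\bf In step 1,} we have $D'>N$, and $\Phi$ grows at rate
    $\size(A\cap U)\ge D'$. By (\ref{excess}), the left-hand side grows at rate
    at most
    \[(1+2/n)(D'-N)+n^3+\delta(k+D')+N+2n^5\;\le\;(1+3/n)D'.\]
  \end{itemize}
\end{proof}

\paragraph{Rounding.}
Let $q_i=1$ if $i$ has expired and $q_i=b_i$ otherwise. Then
$q_i\le b_i/(1-\nu)$. The thresholds $\theta_i$ are independent. Let $B$ be the
set of alive items bought so far in step 3; we keep these until they die. If
the thresholds fail to give
\begin{equation}\label{safe}
  \size(B\cap U)\;\ge\;(1-1/n)Q-n^5,
\end{equation}
then step 3 buys every alive item. Call this a {\em flush}. So (\ref{safe})
always holds after step 3, and $B$ contains every expired item. The
{\em deficit} at time $t$ is
\[d_t=D_t-\size(B)=D'-\size(B\cap U).\]
Time $t$ is {\em active} if $d_t>0$.

\begin{lemma}\label{small}
  We always have $d_t\le N+n^5$. At an active time,
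  $\size(B\cap U)\le5n^8$, $|U|\le2k$, every $M_c$ is at most $n^9$, and there
  are at most $n^{21}$ old items.
\end{lemma}
\begin{proof}
  After step 1 we have $D'\le N+Q/(1+2/n)$. With (\ref{safe}), this gives
  \[d_t\;\le\;N+n^5-Q\Big(1-\frac1n-\frac1{1+2/n}\Big)\;\le\;N+n^5-\frac{Q}{2n}.\]
  If $d_t>0$, then $Q\le4n^8$ and $\size(B\cap U)<D'\le5n^8$. Hence
  $|U|\le k+D'\le2k$. By (\ref{excess}), $\sum_{i\in U}u_i\le n^9$, which
  gives the last two claims.
\end{proof}

\begin{lemma}\label{rounding}
  The expected cost of step 3 is at most $(1+2/n)\sum_i\cost(i)\,b_i+1$.
\end{lemma}
\begin{proof}
  The threshold purchases cost at most $\sum_i\cost(i)q_i$ in expectation. A
  flush costs at most $2kn$: at the previous time the alive items outside $B$
  had total size at most $k+N+n^5$, and at most one item is new.

  Divide time greedily into maximal {\em epochs} within which $\sum_iq_i$
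  (over all items) exceeds its value at the epoch's first time by less than 1.
  There are at most $1+\sum_iq_i$ epochs. Fix one, with first time $t_0$.
  Let $W_t$ be the set of items that are in $U$ at both $t_0$ and $t$. These
  sets are nested and do not depend on the thresholds. Throughout the epoch,
  \[Q\;\le\;n+\sum_{i\in W_t}\size(i)\,q_i(t_0).\]
  After one flush, $B$ contains $W_t$ for the rest of the epoch, so there is no
  second flush.

  Let $\xi_i=\size(i)$ if $\theta_i\le q_i(t_0)$, and $\xi_i=0$ otherwise. A
  flush at time $t$ implies
  $\sum_{i\in W_t}((1-1/n)\E\xi_i-\xi_i)>n^5-n$. Order the items so that every
  $W_t$ is a prefix. Since $0\le\xi_i\le n$ and $e^{-x}\le1-x+x^2/2$ for
  $x\ge0$, the prefix values of
  $\exp(n^{-2}\sum((1-1/n)\E\xi_i-\xi_i))$ form a supermartingale. By the
  maximal inequality, the epoch has a flush with probability at most
  $e^{-n^2}$. As $k\le e^n$, flushes cost at most $1/n$ per epoch in
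  expectation. The lemma follows from $\cost(i)\ge1$ and $q_i\le b_i/(1-\nu)$.
\end{proof}

\section{Analysis of \SL: Covering the Deficit.}\label{plans}

Step 4 must own items outside $B$ of total size $d_t$. Throughout this section
we fix the thresholds and consider only active times. We write $t^-$ for the
active time before $t$, and $\|\cdot\|$ for total variation distance.

\paragraph{Samples.}
Class $c$ is {\em available} if $M_c\ge1$. By step 2, every class that has a
young item is available. For an available class, let $\pi_c$ be the
distribution on $U\cap c$ given by $\pi_c(i)=v_i/M_c$. Note that
$\pi_c(i)\le\nu$. If $c$ is available at both $t^-$ and $t$, its
{\em holding cost} is
\[h_c(t)=\cost(c)\,\|\pi_c(t)-\pi_c(t^-)\|.\]
This is the expected cost of continuing to own one sample from $\pi_c$.

\begin{lemma}\label{holding}
  If $c$ is available at all active times from $t_1$ to $t_2$, then
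  \[\sum_{t_1<t\le t_2}h_c(t)\;\le\;
  \cost(c)\big((1+1/n)(\gamma_c(t_2)-\gamma_c(t_1))+9\ln n\big).\]
\end{lemma}
\begin{proof}
  Fix $t$, and mark values at $t^-$ with a minus sign. Let
  $g=\gamma_c-\gamma_c^-$ and $x=g+\ln M_c^--\ln M_c$. We show that
  $\|\pi_c-\pi_c^-\|\le x+g/n$. The lemma then follows by telescoping, because
  $1\le M_c\le n^9$.

  If $g\ge1+9\ln n$, then $x\ge1$ and we are done. Otherwise, each
  $i\in U\cap c$ satisfies $v_i\le e^gv_i^-+\delta(e^g-1)$, where $v_i^-=0$ for
  new items. Hence $\pi_c(i)\le e^x\pi_c^-(i)+\zeta_i$, where $\zeta_i\ge0$ and
  \[\zeta=\sum_i\zeta_i\le2k\delta\,ge^g\le6g/n^3\le1/2 .\]
  Therefore $\sum_i\min\{\pi_c(i),\pi_c^-(i)\}\ge\min\{1,e^{-x}\}(1-\zeta)$,
  and the distance is at most $\max\{x,0\}+\zeta$. Summing over $i$ also gives
  $1\le e^x+\zeta$, so $x\ge-2\zeta$. The distance is thus at most
  $x+3\zeta\le x+g/n$.
\end{proof}

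\paragraph{Plans.}
Let $J$ be the least integer with $2^J\ge2n^8$. A {\em group} consists of the
items with size in $[\sigma,2\sigma)$ and cost in $[w,2w)$, where $\sigma$ and
$w$ are powers of two. The number of groups is $G=O(\ln^2n)$.

A {\em plan} of level $j\in\{0,\ldots,J\}$ has a start time and, if $j<J$, a
{\em parent} plan of level $j+1$ that started no later. It also has a vector
$m$ of non-negative integers indexed by classes. The vector has at most
$7\log_2n$ non-zero entries and satisfies $\sum_cm_c\cost(c)\le2^{j+1}$. Let
$K$ be the number of such vectors for $j=J$; then $\ln K=O(\ln^2n)$.

The plan calls for two kinds of items.
\begin{itemize}
\item {\bf Samples.} It calls for $m_c$ items of each class $c$. These
  {\em guarantee} size $m_c\size(c)$.
\item {\bf Pool items.} Its {\em pool} in group $(\sigma,w)$ consists of the
  group's alive items outside $B$ that were old when the plan started but
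  (if $j<J$) not when its parent started. Pools only shrink. With
  $\rho=2\lfloor2^{j+1}/w\rfloor$, the plan calls for a uniformly random set of
  $\rho$ items from the pool, which guarantees size $\rho\sigma$. If the pool
  has at most $\rho$ items, the plan instead calls for all of them, which
  guarantees their actual size.
\end{itemize}
In either case,
\begin{equation}\label{pool}
  \mbox{a pool's guarantee is at least the size of any subset of it of cost
  $\le2^{j+1}$,}
\end{equation}
since such a subset has at most $\rho/2$ items, each of size less than
$2\sigma$.

Let $\Gamma_j=20G\,2^j$. The items called for by one plan from each of the
levels $0,\ldots,j$ cost at most $\Gamma_j$ in total.

At each time $t$ after its start, a plan has an {\em upkeep}. This is infinite
once some class with $m_c>0$ has been unavailable. Otherwise it is
$\sum_cm_ch_c(t)$, plus $2w\rho\,(z^--z)/z^-$ for each pool that shrinks from
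$z^-$ to $z$ items. The pool term bounds the expected cost of replacing lost
pool items by random ones. By Lemma~\ref{small}, a pool starts with at most
$n^{21}$ items. So the pool terms of a plan total $O(\Gamma_j\ln n)$ over all
time.

A {\em chain} is a sequence of plans of levels $J,\ldots,0$, each the parent
of the next. Its pools are disjoint. It {\em covers} at time $t$ if the classes
it uses are available and its guarantees sum to at least $d_t$.

Step 4 maintains a covering chain. At each time it keeps some of the top plans
and replaces the rest. We {\em charge} it the upkeep of the plans kept, plus
$\Gamma_j$ if $j$ is the highest level replaced. The first chain is charged
$\Gamma_J$.

\begin{lemma}\label{realize}
  Given covering chains on-line, we can cover the deficits at expected cost
  at most $1+O(1/n)$ times the total charge, plus $O(1/n)$ times the cost of
  step 3.
\end{lemma}
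\begin{proof}
  When a plan enters the chain, draw its pool items afresh. The charge pays
  for all pool items. The samples must be distinct from each other and from the
  other items we own, and we arrange this as follows.

  For each class $c$, keep independent samples $Z_1,Z_2,\ldots$ from $\pi_c$.
  Update each by an optimal coupling when $c$ is available at both $t^-$ and
  $t$, and draw each anew when $c$ becomes available. Let $m$ be the number of
  class-$c$ samples that the chain calls for. Let $F$ be the set of items of
  $U\cap c$ that are in $B$ or are owned as pool items. We own the
  {\em selection}: the first $m$ distinct values among $Z_1,Z_2,\ldots$ that
  lie outside $F$. This covers the deficit. Both $m$ and $F$ are independent of
  the samples.

  Let $m^\circ=\min\{m^-,m\}$. Pass from the selection at $t^-$ to that at $t$
  by elementary changes, in this order: lower the count to $m^\circ$; change
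  $F$ one item at a time; update $Z_1,Z_2,\ldots$ in turn; raise the count to
  $m$ one unit at a time. Lowering the count adds nothing to the selection, and
  every other elementary change adds at most one item.

  We have $|F^-\cup F|+m^\circ\le10n^8+3\Gamma_J\le4n^9$. So, given the earlier
  samples, each sample is in $F$ or is a repeat with probability at most
  $4n^9\nu\le n^{-2}$. Hence the number $L$ of samples read in making a
  selection of $m^\circ$ items satisfies $\E L\le(1+1/n)m^\circ$.

  A change to $F$ matters only if the item concerned is among the samples
  read. This has probability at most $\nu\E L\le1/n$. The update of $Z_r$
  matters only if the updated $Z_1,\ldots,Z_{r-1}$ do not complete the
  selection. That event is independent of $Z_r$, and its probabilities sum over
  $r$ to $\E L$. So the expected cost at time $t$ is at most
  \[(m-m^\circ)\cost(c)+(1+1/n)\,m^\circ h_c(t)+|F\triangle F^-|\cost(c)/n.\]
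  The plans that were kept account for at most $m^\circ$ of the $m$ samples,
  and $h_c(t)\le\cost(c)$. So the first two terms are at most $1+1/n$ times the
  part of the charge due to these samples. An item enters $F$ only by being
  bought in step 3 or as a pool item, and each entry is followed by at most one
  exit. This bounds the sum of the last terms as claimed.
\end{proof}

\paragraph{Learners.}
The chain is chosen by a tree of {\em learners}. A root learner begins at the
first active time and maintains a distribution on plans of level $J$. Each plan
of level $j+1\ge1$ has its own learner, which begins when the plan starts and
maintains a distribution on its children. We call that a learner of level $j$.
A learner may {\em fail}, and then it stays failed.

After its start, a plan's {\em loss} at each time is its upkeep plus the cost
(defined below) of its learner. The loss is infinite if that learner has
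failed. A plan of level 0 has no learner; its loss is its upkeep if its chain
covers, and infinite otherwise. A plan starting now is {\em viable} if its
classes are available and its learner does not fail at once (at level 0, if its
chain covers).

Let $\epsilon=\eta/(10(J+1))$. A learner of level $j$ uses the rate
$\beta=\epsilon/\Gamma_j$ and keeps a {\em mass} on each plan.
\begin{itemize}
\item To {\em seed} is to give mass $\epsilon/K$ to every viable plan that
  starts now, and then to rescale the total mass to 1. If there is no such
  plan, the learner fails.
\item The learner seeds when it begins. At each later time it multiplies every
  mass by $e^{-\beta\cdot{\rm loss}}$, and then seeds if the total mass is less
  than $1/2$.
\end{itemize}
Let $p_t$ be the normalized masses. The learner's {\em cost} at a time $t$ after
it begins is the expected loss under $p_t$, with new plans counted as 0, plus
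$\Gamma_j\|p_t-p_{t^-}\|$.

Step 4 draws the top plan from the root learner, the next plan from the learner
of that plan, and so on. At each later time it updates the top plan by an
optimal coupling. If that plan changes, it redraws everything below it.
Otherwise it updates the next plan in the same way. Suppose the root learner
never fails. Then the chain always covers, and by induction on the level, the
expected total charge is at most $\Gamma_J$ plus the total cost of the root
learner.

\begin{lemma}\label{learner}
  Consider a learner of level $j$ over consecutive intervals of time, the first
  of which opens when the learner begins. Suppose that, for each interval $I$
  and each $t\in I$, some viable plan starting at $t$ has total loss at most
  $\ell(I)$ in the rest of $I$. Then the learner does not fail, and its total
  cost is at most
  \[(1+7\epsilon)\sum_I\big(\ell(I)+2\Gamma_j\ln(K/\epsilon)/\epsilon\big).\]
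\end{lemma}
\begin{proof}
  A viable plan always exists, so the learner does not fail. At each time after
  the first, let $W\in[1/2,1]$ be the total mass before the step, let $W'$ be
  the total mass after it but before any rescaling, and let
  $\Delta=\ln(W/W')$.

  Suppose distributions $p$ and $p'$ satisfy
  $p'=p\,e^{-\beta\cdot{\rm loss}}/Z$. Then
  $\ln(1/Z)=\beta\E_{p'}[{\rm loss}]+{\rm KL}(p'\|p)\ge\beta\E_{p'}[{\rm loss}]$.
  Also $\|p'-p\|\le1-Z\le\ln(1/Z)$, because $p\ge Zp'$. So a step without
  seeding costs at most $(1+\epsilon)\Delta/\beta$.

  In a step with seeding, regard the new plans as added first, with loss 0.
  This moves the distribution by at most $2\epsilon$, and then
  $\ln(1/Z)\le\Delta+2\epsilon$. So the step costs at most
  $(1+\epsilon)\Delta/\beta+3\epsilon/\beta$. From one seeding through the next,
  the $\Delta$'s sum to at least $\ln(1/(1/2+\epsilon))\ge1/2$. After the last
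  seeding they are non-negative. Hence the total cost is at most
  $(1+7\epsilon)\sum\Delta/\beta$.

  Now fix $I$. Through its first seeding (or through its end, if it has none),
  the $\Delta$'s in $I$ sum to at most $\ln(K/\epsilon)$. At that seeding, the
  promised plan receives probability at least $\epsilon/K$. Each later step
  multiplies this probability by $e^{\Delta-\beta\cdot{\rm loss}}$, and it never
  exceeds 1. So the remaining $\Delta$'s in $I$ sum to at most
  $\ln(K/\epsilon)+\beta\ell(I)$.
\end{proof}

The next lemma explains why sparse vectors suffice. It is a simple case of the
support bounds in \cite{ES,ADEOW}.

\begin{lemma}\label{sparse}
  Let $m$ be a non-negative integer vector indexed by classes, and let $a_c$ be
  real numbers. Some non-negative integer vector $m'$, supported on at most
  $7\log_2n$ of the classes used by $m$, has the same total size and the same
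  total cost as $m$, and satisfies $\sum_ca_cm'_c\le\sum_ca_cm_c$.
\end{lemma}
\begin{proof}
  Among vectors on these classes with the right size and cost, minimize
  $\sum a_cm'_c$, and break ties by maximizing $\sum(m'_c)^2$. Suppose the
  support has more than $7\log_2n$ classes. Its subsets have at most
  $(n^3+1)^2\le n^7$ different (size, cost) totals, so two of them agree. Their
  difference is a non-zero vector $z$ with entries in $\{-1,0,1\}$, and both
  $m'+z$ and $m'-z$ are feasible. By minimality $\sum a_cz_c=0$. But then one of
  the two has a larger sum of squares, a contradiction.
\end{proof}

\paragraph{Good chains exist.}
For the analysis only, maintain a set $Y\subseteq(A\cap V_t)\setminus B$. At
each active time, first remove the members that have died or entered $B$. Then
add items of $(A\cap V_t)\setminus B$ until $\size(Y)\ge N+n^5$ or none is left.
By Lemma~\ref{small},
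\[d_t\le\size(Y)\le N+2n^5,\qquad\mbox{so}\qquad\cost(Y)\le2^J.\]
The {\em status} of an item of $A$ is ``non-member'', ``young member'' or ``old
member''. It changes at most three times. Let $\Omega(t)$ be the sum, over
all status changes up to time $t$, of the cost of the item concerned. Then
$\Omega(t)\le3\cost(A)$.

A {\em block} of level $j\le J$ is a maximal interval of active times on which
$\lfloor\Omega(t)/2^j\rfloor$ is constant. There are at most
$1+3\cost(A)/2^j$ such blocks, and blocks of different levels are nested. The
status changes between times of a level-$j$ block have total cost less than
$2^j$. In particular, a block of level 0 has none.

The {\em batch} of a level-$j$ block $I$ consists of the items that are young
members throughout $I$ but (if $j<J$) not throughout the enclosing block of
level $j+1$. It has cost at most $2^{j+1}$. For $j<J$ this is because each of
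its items changes status in the enclosing block, and for $j=J$ because it is a
subset of $Y$. The classes of its items are available throughout $I$.

Let $a_c$ be the sum of $h_c(t)$ over the times of $I$ other than the first, and
let $\hold(I)$ be the sum of $a_{c(i)}$ over the batch. Apply
Lemma~\ref{sparse} to the class counts of the batch, and call the result
$m(I)$. A level-$j$ plan is {\em good for $I$} if it starts in $I$, has vector
$m(I)$, and (if $j<J$) its parent is good for the enclosing block.

\begin{lemma}\label{good}
  A chain whose plans have started and are good for the blocks containing $t$
  covers at time $t$.
\end{lemma}
\begin{proof}
  Each young member of $Y$ lies in the batch of exactly one of these blocks.
  The vectors guarantee exactly the sizes of the batches.

  Each old member of $Y$ was already old when the level-0 plan started, since
  no status changes within a level-0 block. So it lies in a pool of the chain,
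  say at level $j$. If $j<J$, it was not old when the level-$(j+1)$ plan
  started, so its status changed within the block of level $j+1$. Thus, for
  every $j$, the members of $Y$ in the level-$j$ pools have total cost at most
  $2^{j+1}$. By (\ref{pool}), the pools guarantee at least their size. So the
  guarantees sum to at least $\size(Y)\ge d_t$.
\end{proof}

\paragraph{Finishing the proof.}
We claim that a plan that is good for a level-$j$ block $I$ is viable, and that
its total loss in $I$ is at most
\[\ell(I)=\hold(I)+O(\Gamma_j\ln n)+(1+7\epsilon)\sum_{I'}
  \big(\ell(I')+2\Gamma_{j-1}\ln(K/\epsilon)/\epsilon\big).\]
Here $I'$ ranges over the blocks of level $j-1$ inside $I$, and the sum is empty
for $j=0$. The first two terms bound the upkeep. For $j=0$ the claim therefore
follows from Lemma~\ref{good}. For $j>0$ it follows by induction from
Lemma~\ref{learner}, because a good child can be started at any later time of
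$I$, or at the plan's own start.

Apply Lemma~\ref{learner} once more, to the root learner. It never fails. Since
$(1+7\epsilon)^{J+1}\le1+2\eta$, its total cost is at most
\[(1+2\eta)\sum_{j=0}^J\ \sum_{I\ {\rm of\ level}\ j}
  \big(\hold(I)+O(\Gamma_j\ln(K/\epsilon)/\epsilon)\big).\]
Up to an additive constant that depends only on $k$ and $s$, the $O(\cdot)$ terms
sum to
\[O\big(J\,G\ln(K/\epsilon)/\epsilon\big)\cost(A)=O(\ln^6n/\eta)\cost(A).\]

For an item $i$ that is ever a young member, let $t_i$ and $t_i'$ be the first
and last active times at which it is one. These times satisfy the hypothesis of
Lemma~\ref{budget}, because $\size(Y)\le N+2n^5$. The blocks whose batches
contain $i$ are disjoint and lie in $[t_i,t_i']$. So Lemma~\ref{holding} gives
\[\sum_I\hold(I)\;\le\;\sum_{i\in A}\cost(i)\big((1+1/n)\gamma_i+9\ln n\big).\]

Now combine Lemmas~\ref{rounding} and~\ref{realize}, and apply
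Lemma~\ref{budget} for each outcome of the thresholds. Up to an additive
constant, the expected cost of \SL\ is at most
\[\big((1+O(\eta))\ln(1/\delta)+O(\ln^6n/\eta)\big)\,\OPT.\]
Here $\ln(1/\delta)=\ln k+12\ln n$, and both $\eta\ln k$ and $\ln^6n/\eta$ equal
$\sqrt{\ln k}\,\ln^3n$. This proves Theorem~\ref{upper}.\hfill$\diamond$

\section{Lower Bound for Arbitrary Algorithms.}

We turn to the second theorem. The notation here is independent of the previous
two sections.

\medskip\noindent{\bf Theorem~\ref{lower}}\ {\em\lowerthm}

We give a random sequence that is hard for every deterministic algorithm. By
averaging, it is then hard for every randomized algorithm. The sequence offers
two ways to make room, which cost an on-line algorithm the same in expectation.
One of them turns out better by a standard deviation, but the algorithm cannot
profit from this. A binary search over sizes repeats the effect
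$\Omega(\ln s)$ times.

\paragraph{The files.}
Let $\ell=\min\{\lfloor\log_2(s/2)\rfloor,\lfloor c_0\ln k\rfloor\}$, where
$c_0>0$ is a small absolute constant. Put $q=2^\ell$, $D=2q+1$ and
$M=\lfloor k/(qD)\rfloor$. Then $\ln M=\ln k-O(\ell)$ and $M\ge\sqrt k$.

For each {\em type} $a\in\{1,\ldots,q\}$ there are $M$ {\em large} files of size
$q+a$ and $M$ {\em small} files of size $q+1-a$. Add unit-size {\em padding}
files so that the total size is $k+D$. All costs are 1.

A set of files {\em covers} if its size is at least $D$. The files missing from
the cache always cover. One file does not cover, and neither do two small files.
A large file of type $a$ and a small file of type $a'$ cover exactly when
$a\ge a'$.

\paragraph{The adversarial sequence.}
The sequence consists of independent phases. At the start of a phase the padding
files are {\em dead} and all others are {\em live}. To {\em kill} a live file is
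to request it and declare it dead. At the start of the phase and after each
kill, we make $k+D$ {\em passes}, each of which requests every dead file. The
phase ends with two live {\em survivors} that cover, and we request each once.

The order of the kills is generated in continuous time. Each live file has an
independent exponential threshold of mean 1, and is killed when its accumulated
{\em exposure} reaches the threshold.

First come $\ell$ {\em rounds}, each of duration $T=(\ln M)/(30\ell)$. For small
$c_0$ we have $T\ge1$. At the start of a round, the remaining types form an
interval, with lower half $L$ and upper half $R$. Files are exposed at these
rates:
\[\mbox{large, type in $L$: }14;\qquad\mbox{large, type in $R$: }15;\qquad
  \mbox{small: }10.\]
In addition, {\em bursts} arrive as a Poisson process of rate 10. In a burst the
clock stops, and the small files with types in $L$ receive exposure $1/10$,
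continuously. Let $Z$ be the number of bursts in the round. At the end of the
round we keep $L$ if $Z\le10T$ and keep $R$ otherwise. We then kill all live
files of the other half.

In a round, a kept file receives exposure at most $15T$. A large and a small
file of a kept type together receive
\begin{equation}\label{gain}
  \min\{24T+Z/10,\ 25T\}\;=\;25T-\max\{T-Z/10,\ 0\}.
\end{equation}
After the rounds, one type remains. In the {\em final stage} we expose its live
files at rate 1, sparing a file once it is the last live large file or the last
live small file. The two spared files are the survivors.

With probability at least $1-2q\,e^{-\sqrt M}$, every type has a large file and
a small file whose thresholds exceed $\frac12\ln M$. In that case the live files
always include a covering pair. In the exceptional case, if a kill would destroy
the last covering pair, we instead make such a pair the survivors and kill all
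other live files. The quantities estimated below are all $O(k)$, so this changes
their expectations by $o(1)$, and we ignore it.

\paragraph{A game.}
A {\em player} watches the process and keeps a covering set of live files,
called {\em holes}. The player may add holes at any time but may not drop them,
and pays 1 whenever a hole is killed.

\begin{lemma}
  In each phase, any deterministic on-line algorithm pays at least as much as
  some player.
\end{lemma}
\begin{proof}
  In each series of passes, look for a pass without a retrieval. When that pass
  begins, all dead files are in the cache, so the missing live files cover. The
  player makes them holes. They stay missing until they are requested, and then
  the algorithm pays for them. If every pass in some series has a retrieval, the
  algorithm has paid at least $k+D$ for dead files. The player then makes all
  live files holes, which adds at most $k+D$ to its cost.
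\end{proof}

The thresholds are memoryless. So the player's expected cost accrues at the sum
of the exposure rates of its holes.

\begin{lemma}\label{rounds}
  Any player's expected cost in the rounds is at least $25T\ell-1/10$.
\end{lemma}
\begin{proof}
  Call the player {\em safe} if it has two large holes or at least three holes.
  Otherwise it has exactly one large hole and one small hole. Let $\Phi=1/10$
  when the player is safe and $\Phi=0$ otherwise. The {\em amortized cost} is
  the cost plus the increase in $\Phi$. Only the killing of a hole can decrease
  $\Phi$. So every step has non-negative amortized cost, and killing a hole has
  amortized cost at least $9/10$ if the player is safe and at least 1 if not.

  We show that expected amortized cost accrues at rate at least 25 in each state.
  \begin{itemize}
  \item {\bf The player is safe.} Its holes have total exposure rate at least
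    $\min\{2\cdot14,\,3\cdot10\}=28$, and $28\cdot9/10\ge25$.
  \item {\bf The player is unsafe, with its large hole in $R$.} The rate is at
    least $15+10$.
  \item {\bf The player is unsafe, with its large hole in $L$.} The rate outside
    bursts is $14+10$. Bursts arrive at rate 10, so it suffices to show that a
    burst has expected amortized cost at least $1/10$.

    The large hole survives the burst. So, as long as the player is unsafe, its
    small hole has its type in $L$ and is being exposed. Let $p$ be the
    probability that the player stays unsafe throughout the burst. The expected
    exposure of its holes while it is unsafe, and hence its expected cost in that
    period, is at least $p/10$. With probability $1-p$ it becomes safe, which
    raises $\Phi$ by $1/10$. The total is at least $1/10$.
  \end{itemize}
  The rounds have total duration $T\ell$, and $0\le\Phi\le1/10$.
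\end{proof}

Let $x_1$ and $x_2$ be the exposures that the large and the small files of the
last type received during the rounds. They depend only on the bursts, and each
is at most $15T\ell=\frac12\ln M$.

\begin{lemma}\label{final}
  Any player's expected cost in the final stage is at least
  $2\ln M-\E[x_1+x_2]-O(1)$.
\end{lemma}
\begin{proof}
  Suppose the stage begins with $n_1$ large and $n_2$ small live files. The
  player always has at least two holes. So at least two holes are exposed until
  the first file is spared, and at least one until the second is. The expected
  times of these two events sum to
  $(H_{n_1}-1)+(H_{n_2}-1)\ge\ln n_1+\ln n_2-2$.

  Given the bursts, $n_i$ is binomial with mean $Me^{-x_i}\ge\sqrt M$. By a
  Chernoff bound, $\E\ln n_i\ge\ln M-\E x_i-O(1)$.
\end{proof}

To finish, note that $Z$ is Poisson with mean $10T\ge10$, so
$\E\max\{T-Z/10,0\}=\Omega(\sqrt T)$. By (\ref{gain}),
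$\E[x_1+x_2]=25T\ell-\Omega(\ell\sqrt T)$. By Lemmas~\ref{rounds}
and~\ref{final}, the expected on-line cost of a phase is at least
\[2\ln M+\Omega\big(\sqrt{\ell\ln M}\big)-O(1).\]

An off-line algorithm caches everything except the survivors of the current
phase. When these are requested, it evicts the survivors of the next phase. This
costs 2 if the two pairs are disjoint. By symmetry among files of equal size,
they intersect with probability $O(1/M)$. In that case the algorithm passes
through a third covering pair, for a total cost of 4. So, apart from filling the
cache once, it pays $2+O(1/M)$ per phase in expectation.

Letting the number of phases grow, the competitive ratio is at least
\[\ln k-O(\ell)+\Omega\big(\sqrt{\ell\ln k}\big).\]
The hidden constants do not depend on $c_0$. Since $\ell\le c_0\ln k$, for small
enough $c_0$ the last term is at least twice the middle one. Finally,
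$\ell=\Omega(\ln s)$ because $4\le s\le k$. This proves
Theorem~\ref{lower}.\hfill$\diamond$

\section{Further Directions}

The two theorems leave a gap. The leading constant is 1 when
$\ln s=o(\ln^{1/6}k)$, and exceeds 1 when $\ln s=\Omega(\ln k)$. We conjecture
that it is 1 whenever sizes are at most $k^{o(1)}$, for arbitrary costs. One
obstacle is that each level of learners loses a factor $1+O(\epsilon)$, and the
number of levels grows with the range of the costs.

For unrestricted sizes, the optimal ratio lies between $(1+c)\ln k$ and
$O(\ln k)$. What is the right constant, and is it the same in the fault model?
Our lower bound does not apply to the bit model, where the constant might be 1
for all sizes. Finally, can a ratio of $(1+o(1))\ln k$ for small files be
achieved by an algorithm whose time and space are close to those of
{\sc Landlord}?

\begin{thebibliography}{99}\small

\bibitem{ACER} A.~Adamaszek, A.~Czumaj, M.~Englert, and H.~R\"acke.
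An $O(\log k)$-competitive algorithm for generalized caching.
{\em ACM Trans.\ Algorithms}, 15(1), 2018.

\bibitem{ADEOW} I.~Aliev, J.~De~Loera, F.~Eisenbrand, T.~Oertel, and
R.~Weismantel. The support of integer optimal solutions.
{\em SIAM J.\ Optim.}, 28(3):2152--2157, 2018.

\bibitem{BBN1} N.~Bansal, N.~Buchbinder, and J.~Naor.
A primal-dual randomized algorithm for weighted paging.
{\em J.\ ACM}, 59(4), 2012.

\bibitem{BBN2} N.~Bansal, N.~Buchbinder, and J.~Naor.
Randomized competitive algorithms for generalized caching.
{\em SIAM J.\ Comput.}, 41(2), 2012.

\bibitem{BBBT} Y.~Bartal, A.~Blum, C.~Burch, and A.~Tomkins.
A polylog$(n)$-competitive algorithm for metrical task systems.
In {\em STOC}, 1997.

\bibitem{BPS} S.~Ben-David, D.~P\'al, and S.~Shalev-Shwartz.
Agnostic online learning. In {\em COLT}, 2009.

\bibitem{BS} J.~L. Bentley and J.~B. Saxe.
Decomposable searching problems I: Static-to-dynamic transformation.
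{\em J.\ Algorithms}, 1(4), 1980.

\bibitem{BB} A.~Blum and C.~Burch.
On-line learning and the metrical task system problem.
{\em Machine Learning}, 39(1), 2000.

\bibitem{BCR} S.~Bubeck, C.~Coester, and Y.~Rabani.
The randomized $k$-server conjecture is false! In {\em STOC}, 2023.

\bibitem{CI} P.~Cao and S.~Irani.
Cost-aware WWW proxy caching algorithms.
In {\em USENIX Symp.\ on Internet Technologies and Systems}, 1997.

\bibitem{CKPV} M.~Chrobak, H.~Karloff, T.~Payne, and S.~Vishwanathan.
New results on server problems.
{\em SIAM J.\ Discrete Math.}, 4(2), 1991.

\bibitem{ES} F.~Eisenbrand and G.~Shmonin.
Carath\'eodory bounds for integer cones.
{\em Oper.\ Res.\ Lett.}, 34(5), 2006.

\bibitem{FKLMSY} A.~Fiat, R.~Karp, M.~Luby, L.~McGeoch, D.~Sleator, and
N.~Young. Competitive paging algorithms. {\em J.\ Algorithms}, 12(4), 1991.

\bibitem{HW} M.~Herbster and M.~Warmuth.
Tracking the best expert. {\em Machine Learning}, 32(2), 1998.

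\bibitem{Irani} S.~Irani.
Page replacement with multi-size pages and applications to web caching.
In {\em STOC}, 1997.

\bibitem{MS} L.~McGeoch and D.~Sleator.
A strongly competitive randomized paging algorithm.
{\em Algorithmica}, 6, 1991.

\bibitem{ST} D.~Sleator and R.~Tarjan.
Amortized efficiency of list update and paging rules.
{\em Comm.\ ACM}, 28(2), 1985.

\bibitem{Young} N.~E. Young.
On-line file caching. {\em Algorithmica}, 33(3), 2002. arXiv:cs/0205033.

\end{thebibliography}

\end{document}
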